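\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\curlyL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Complete control of electron vortex beams with round magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study electron vortex beams in static, rotationally symmetric magnetic fields without making the paraxial approximation. In the paraxial theory two commuting operators are conserved, and a field can change only the width, curvature and phase of a Laguerre-Gaussian mode. We show that for the exact spinless wave equation the only constraints are conservation of angular momentum, conservation of flux, and reciprocity. For any finite set of angular momenta, every transfer matrix between propagating Landau modes that obeys these constraints is realized exactly by an arbitrarily weak modulation of a uniform field, with no currents in the bore. A round field can therefore convert the lowest radial mode into any other propagating one with unit probability, where the paraxial theory allows at most $0.37$. It can have zero or negative spherical aberration, which Scherzer's theorem forbids for rays, and it can exactly correct a generic immersed round lens. The modulation must be long, so the effect is of most interest for slow electrons.
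\end{abstract}

\maketitle

\section{Introduction}

Round magnetic lenses have been the basic elements of electron optics since its beginnings \cite{hawkes}, and their main limitation is almost as old. Scherzer proved that a static round lens with no sources in its bore and no reversal of the rays has positive spherical aberration \cite{scherzer}. Correctors give up one of these assumptions, usually the symmetry \cite{rose}, or use other elements such as a toroidal Aharonov-Bohm lens \cite{schreiber}. Electron vortex beams \cite{bliokh} have made it natural to ask a more detailed question about a lens, namely what it does to each transverse mode of the wave function.

In the paraxial approximation this question has a complete answer. Building on Ref.~\cite{lewis}, Melkani and van Enk \cite{melkani} showed that in any axial field $B(z)$ the angular momentum and an Ermakov-Lewis invariant $I(z)$ are both conserved. Their joint eigenstates are Laguerre-Gaussian modes, on which the field acts through four parameters: a width, a curvature, a Gouy phase and a Larmor angle. Related theories now cover accelerated states \cite{karlovets,filina}, off-axis vortices \cite{huang}, and storage rings and bending magnets \cite{rings,bends}. Spin flips in fringe fields \cite{gatalina}, octupole edges \cite{racket} and nonparaxial terms \cite{khan} have been added as perturbations.

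Our subject is what remains of this picture when the paraxial approximation is dropped altogether. Must a round field preserve some trace of the radial quantum number? Can it turn one Landau mode into another? Does Scherzer's theorem bind waves as it binds rays? We answer these questions by determining exactly which transfer matrices occur, for any finite set of angular momenta. The four paraxial parameters, common to all angular momenta, are replaced by a full symplectic group for each angular momentum separately. The only freedom we use is the profile $B(z)$ on the axis, since Maxwell's equations fix the rest of the field in the bore.

The mechanism is simple. The longitudinal wave numbers of the Landau levels are equally spaced only in the paraxial approximation, so a long periodic modulation can select a single transition. Relativistic shifts resolve the cyclotron levels of a trapped electron in the same way \cite{moments}, and phase-matched field edges have been suggested for spin conversion \cite{gatalina}. We borrow coupled-mode averaging \cite{yariv,chambrion}, the Lie rank condition \cite{jurdjevic}, and the separation of systems by their coupling strengths \cite{li}. A similar rank argument was recently applied to the energy sidebands of free electrons \cite{shen}. The use of a fixed point to make an approximate design exact comes from work on acoustic waveguides \cite{bonnet}, where mode converters have also been constructed \cite{chesnel}. The classification for round vacuum fields and its consequences are, to our knowledge, new.

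In Section II we define the transfer matrix of the exact equation and state the main result. In Section III we find the wave function in a weakly modulated field, and in Section IV we use it to prove the result. Section V gives three examples. In Section VI we show how to correct a given lens, and in Section VII we discuss the limits of the theory.

\section{The exact equation and its transfer matrix}\label{Sec:exact}

We add a round perturbation to a uniform field $B_0\hat{\boldsymbol z}$, with $B_0>0$, and write the vector potential as
\begin{equation}
\frac{e\boldsymbol A}{\hbar}=\rho\,[\,b+f(\rho,z)\,]\,\hat{\boldsymbol\phi},\qquad b=\frac{eB_0}{2\hbar}.
\end{equation}
The function $f$ is real and smooth, vanishes beyond some radius, and obeys $|f|\le C/(1+z^2)$. Here and below $C$ denotes a constant. As in the main text of Ref.~\cite{melkani}, spin is ignored. A stationary state of an electron with charge $-e$ then satisfies
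\begin{equation}\label{full}
(-i\boldsymbol\nabla+e\boldsymbol A/\hbar)^2\Psi=k^2\Psi ,
\end{equation}
where $\hbar k$ is its momentum. This is both the Schr\"odinger and the Klein-Gordon equation. With $\Psi=e^{il\phi}\psi(\rho,z)$ it becomes
\begin{align}
&-\partial_z^2\psi+(h+V)\psi=k^2\psi,\label{reduced}\\
&h=-\frac1\rho\,\partial_\rho\,\rho\,\partial_\rho+\frac{\curlyL^2}{\rho^2},\qquad V=2\curlyL f+\rho^2f^2 .
\end{align}
Here $\curlyL=l+b\rho^2$ is the mechanical angular momentum in the uniform field, in units of $\hbar$. We refer to each value of $l$ as a sector.

The eigenfunctions of $h$, normalized over the transverse plane, are the Landau modes
\begin{equation}\label{landau}
\varphi_m=(-1)^n\sqrt{\frac{b\,n!}{\pi(n+|l|)!}}\,(b\rho^2)^{|l|/2}L_n^{|l|}(b\rho^2)\,e^{-b\rho^2/2}.
\end{equation}
Their eigenvalues are $2b(2m+1)$, where $m=n+\max(l,0)$. We assume that $k^2>2b$ and that $k^2$ is not one of these eigenvalues. The levels up to some $m=M$ are then open, with wave numbers
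\begin{equation}
k_m=\sqrt{k^2-2b(2m+1)} .
\end{equation}
The others are closed and decay at the rates $\gamma_m=[2b(2m+1)-k^2]^{1/2}$. A sector with $l\le M$ has $d_l=M+1-\max(l,0)$ open levels.

We consider continuous functions of $z$ whose transverse norm $\|\psi(z)\|$ is bounded, with the supremum over $z$ as their norm. The solutions of Eq.~\eqref{reduced} in this space are those of
\begin{equation}\label{integral}
\psi=\psi_{\rm in}+KV\psi .
\end{equation}
Here $\psi_{\rm in}$ is a free wave in the open levels, and $K=K_o+K_c$ acts on $F=\sum_mF_m\varphi_m$ as
\begin{align}
K_oF&=\sum_{m\le M}\varphi_m\int_{-\infty}^z\frac{\sin k_m(z-z')}{k_m}F_m(z')\,dz',\\
K_cF&=-\sum_{m>M}\varphi_m\int_{-\infty}^{\infty}\frac{e^{-\gamma_m|z-z'|}}{2\gamma_m}F_m(z')\,dz' .
\end{align}
With $v(z)=\sup_\rho|V|$ we have
\begin{equation}\label{bounds}
\|K_oV\|\le\frac{1}{k_M}\int v\,dz,\qquad \|K_cV\|\le\frac{\sup v}{\gamma_{M+1}^2}.
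\end{equation}
We call a field \emph{regular} if $1-KV$ is invertible in the sectors under consideration. Appendix~\ref{Sec:lens} shows that this is the generic case.

It is convenient to label the open channels by their signed wave numbers $p=\pm k_m$ and to write $\varphi_p$ for $\varphi_m$. The open part of $\psi$ is
\begin{equation}
\psi_o=\sum_p\frac{c_p(z)}{\sqrt{|p|}}\,e^{ipz}\varphi_p ,
\end{equation}
where we require that $\partial_z\psi_o$ be obtained by differentiating the exponentials alone. Variation of constants gives the exact equation
\begin{equation}\label{amplitudes}
\frac{dc_p}{dz}=-\frac{i\sgn p}{2\sqrt{|p|}}\,e^{-ipz}\langle\varphi_p|V\psi\rangle .
\end{equation}
For a regular field the transfer matrix $T_l$ is defined by $c(+\infty)=T_l\,c(-\infty)$. By Eq.~\eqref{bounds} it depends continuously on $V$.

Two constraints hold for every such field. First, the components of $\psi$ obey $\partial_z\operatorname{Im}(\psi_m^*\partial_z\psi_m)=\operatorname{Im}[\psi_m^*(V\psi)_m]$. We integrate over $z$ and sum over $m$. The right side gives zero because $V$ is real, and the closed levels vanish at both ends. Hence the flux $\sum_p\sgn(p)|c_p|^2$ is the same at $z=\pm\infty$. Second, Eq.~\eqref{reduced} is real, so $\psi^*$ is a solution whenever $\psi$ is. This is reciprocity. With $\Sigma={\rm diag}(\sgn p)$ the two constraints read
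\begin{equation}\label{group}
T_l^\dagger\Sigma T_l=\Sigma,\qquad (T_l)_{-p,-p'}=(T_l)_{pp'}^* .
\end{equation}
These matrices form the Bogoliubov group $G_l\cong Sp(2d_l,\mathbb R)$, which is connected and has dimension $d_l(2d_l+1)$. Our main result is that there are no other constraints.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $k$ and $b$ as above and a finite set of sectors $l\le M$. There is an $R_0$ such that the following holds for every bore radius $R\ge R_0$. Choose any matrix $T_l\in G_l$ in each sector. Then for every sufficiently small $\eta>0$ there is a regular round field that is free of currents for $\rho<R$, obeys}
\begin{equation}\label{size}
|f(\rho,z)|\le\frac{C\eta}{1+\eta^2z^2},
\end{equation}
\emph{and has exactly these transfer matrices. The constant $C$ and the allowed range of $\eta$ can be chosen uniformly over compact sets of targets.}
\medskip

In particular we may take $T_l={\rm diag}(t_l,t_l^*)$ with any unitary matrices $t_l$. Such a field reflects nothing and applies $t_l$ to the transmitted beam. The paraxial conservation of $I(z)$ says that a Laguerre-Gaussian mode leaves as a Laguerre-Gaussian mode with the same $n$. No restriction of this kind survives. The outgoing radial amplitudes can be any orthonormal basis, chosen independently for each $l$.

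\section{Solution in a weakly modulated field}\label{Sec:modulated}

The vacuum potential with $f=e^{iqz}$ on the axis is $f=g(q\rho)e^{iqz}$, where
\begin{equation}\label{g}
g(x)=\frac{2I_1(x)}{x}=\sum_{j=0}^\infty\frac{(x^2/4)^j}{j!\,(j+1)!}.
\end{equation}
Let $Q$ be the finite set of differences $p-p'$ of open wave numbers, including zero. For each $q\in Q$ we take an envelope $u_q(s)=\int\hat u_q(\nu)e^{i\nu s}d\nu$, with $\hat u_q$ smooth and compactly supported and with $u_{-q}=u_q^*$. Our fields are
\begin{equation}\label{field}
f=\eta\,\zeta(\rho/R)\sum_{q\in Q}\int d\nu\,\hat u_q(\nu)\,g\big((q+\eta\nu)\rho\big)\,e^{i(q+\eta\nu)z}.
\end{equation}
The smooth cutoff $0\le\zeta\le1$ equals one on $[0,1]$ and zero beyond $2$. It confines the currents to the shell $R\le\rho\le2R$, and in the bore Eq.~\eqref{field} is an exact vacuum field. On the axis $f=\eta\sum_qu_q(\eta z)e^{iqz}$.

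When this field is inserted in Eq.~\eqref{amplitudes}, the channel $p'$ drives the channel $p$ with the phases $e^{i(q-p+p')z}$. Only the terms with $q=p-p'$ accumulate. Their strengths are
\begin{equation}\label{coupling}
\kappa^l_{pp'}=\frac{\langle\varphi_p|\,\curlyL\,\zeta(\rho/R)\,g\big((p-p')\rho\big)\,|\varphi_{p'}\rangle}{\sqrt{|pp'|}} .
\end{equation}
These numbers are real, symmetric in $p$ and $p'$, and unchanged when both change sign. We treat all the chosen sectors together and write $E^l_{pp'}$ for the matrix units in sector $l$. The resonant terms define the matrices
\begin{equation}\label{X}
X_q=-i\sum_l\sum_{p-p'=q}\sgn(p)\,\kappa^l_{pp'}E^l_{pp'}
\end{equation}
and the averaged equation
\begin{equation}\label{averaged}
\frac{dU}{ds}=\sum_{q\in Q}u_q(s)X_q\,U,\qquad U(-\infty)=1 .
\end{equation}
In Appendix~\ref{Sec:averaging} we show that for small $\eta$ the field is regular and obeys Eq.~\eqref{size}, and that the exact solution is
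\begin{equation}\label{solution}
\psi=\sum_p\frac{[U(\eta z)\,c(-\infty)]_p}{\sqrt{|p|}}\,e^{ipz}\varphi_p+O(\eta),
\end{equation}
uniformly in $z$. The collection $T$ of exact transfer matrices is
\begin{equation}\label{TU}
T=U(\infty)+O(\eta).
\end{equation}
These estimates include reflection and all the closed levels. They are uniform when the envelopes range over a bounded part of a finite-dimensional space.

\section{Attainable transfer matrices}

Let $G$ be the product of the groups $G_l$ over the chosen sectors, and let $\mathfrak g$ be its Lie algebra. The matrices $\sum_qu_qX_q$ with constant coefficients $u_{-q}=u_q^*$ form a real subspace $\mathcal V$. The symmetries of $\kappa^l_{pp'}$ show that $\mathcal V\subset\mathfrak g$.

\subsection{Commutators}\label{Sec:commutators}

We first show that $\mathcal V$ generates $\mathfrak g$. It is enough to show that the complex Lie algebra $\mathfrak a$ generated by the $X_q$ has the dimension of $\mathfrak g$. We start with $R=\infty$, that is, with $\zeta=1$ in Eq.~\eqref{coupling}.

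The diagonal elements of $\curlyL$ are $2m+1=(k^2-p^2)/2b$, so that
\begin{equation}
X_0=-i\sum_{l,p}\frac{k^2-p^2}{2bp}E^l_{pp}=i\sum_{l,p}\frac{\partial p}{\partial b}E^l_{pp}.
\end{equation}
It follows that
\begin{equation}\label{separate}
[X_0,E^l_{pp'}]=\frac{i(p-p')}{2b}\left(1+\frac{k^2}{pp'}\right)E^l_{pp'}.
\end{equation}
For fixed $q=p-p'\ne0$ the eigenvalue in Eq.~\eqref{separate} determines the product $pp'$. The numbers $p$ and $-p'$ are the two roots of $x^2-qx-pp'$. Hence two terms of $X_q$ share an eigenvalue only if they belong to the same pair $(p,p')$ or to its mirror image $(-p',-p)$.

Applying to $X_q$ a suitable polynomial in the operation $[X_0,\cdot\,]$ therefore isolates these terms. For every $p\neq p'$ we find that $\mathfrak a$ contains
\begin{align}
Z_{pp'}&=\sum_l\kappa^l_{pp'}F^l_{pp'},\\
F^l_{pp'}&=\sgn(p)E^l_{pp'}-\sgn(p')E^l_{-p',-p},
\end{align}
where the sum runs over the sectors that contain both levels. No assumption about accidental resonances is needed.

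Next we separate the sectors. Multiplying the matrix units gives
\begin{equation}
\big[[F^l_{pp'},F^l_{p'p}],F^l_{pp'}\big]=\tau F^l_{pp'},
\end{equation}
with $\tau=2\sgn(pp')$ if $p'\ne-p$ and $\tau=-8$ if $p'=-p$. Different sectors commute. Commuting $[Z_{pp'},Z_{p'p}]$ with $Z_{pp'}$ a total of $j$ times thus shows that
\begin{equation}\label{vandermonde}
\sum_l(\kappa^l_{pp'})^{2j+1}F^l_{pp'}\in\mathfrak a,\qquad j=0,1,2,\dots
\end{equation}
In Appendix~\ref{Sec:couplings} we prove that for $p\ne p'$ the coupling $\kappa^l_{pp'}$ is positive and strictly decreasing in $l$. The Vandermonde system \eqref{vandermonde} can then be inverted, and each $F^l_{pp'}$ lies in $\mathfrak a$.

In sector $l$ there are $2d_l^2$ distinct matrices $F^l_{pp'}$, and they are linearly independent. The commutators $[F^l_{p,-p},F^l_{-p,p}]$ add $d_l$ independent diagonal matrices. The total is $d_l(2d_l+1)$, as required.

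Finally, the couplings for finite $R$ tend to those for $R=\infty$ by dominated convergence, since $g(x)\le e^{|x|}$ and the modes are Gaussian. A finite set of nested commutators that spans $\mathfrak g$ at $R=\infty$ still spans it for all $R$ above some $R_0$. We take $R_0$ so large that the couplings also remain positive and distinct. The construction therefore does not rely on any overlap between the beam and the windings.

\subsection{From approximate to exact}\label{Sec:fixed}

Let $\Gamma\subset G$ be the group of finite products of exponentials $e^Y$ with $Y\in\mathcal V$. Consider the span of all $aYa^{-1}$ with $a\in\Gamma$ and $Y\in\mathcal V$. It contains $\mathcal V$ and is invariant under commutation with $\mathcal V$, so it equals $\mathfrak g$. We choose a basis $a_iY_ia_i^{-1}$ of $\mathfrak g$ and, for a target $T_*\in G$, define
\begin{equation}
\Phi(x)=T_*\prod_i a_i\,e^{x_iY_i}a_i^{-1}.
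\end{equation}
By the inverse function theorem, $\Phi$ maps some ball $|x|<2r$ diffeomorphically onto a neighborhood of $T_*$. The case $T_*=1$ shows that $\Gamma$ is open. Since $G$ is connected, $\Gamma=G$.

Thus $\Phi(x)$ is a finite product of exponentials for every $T_*$. It equals $U(\infty)$ for piecewise constant envelopes of the form $u^{(0)}+\sum_ix_iu^{(i)}$, with one unit interval of $s$ for each factor. Envelopes of the class used in Eq.~\eqref{field} are dense in $L^1$, and by Gronwall's inequality $U(\infty)$ depends continuously on the envelopes in that norm. We replace each $u^{(i)}$ by a close approximation from this class and then take $\eta$ small. By Eq.~\eqref{TU}, the exact transfer matrix $T(x)$ is then as close as we wish to $\Phi(x)$, uniformly for $|x|\le r$.

Now $T(x)$ is continuous in $x$, and by Eq.~\eqref{group} it lies exactly in $G$. We can therefore arrange that $\Phi^{-1}(T(x))$ is defined and lies within $r/2$ of $x$. For any $|y|\le r/2$ the continuous map
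\begin{equation}\label{brouwer}
x\mapsto y+x-\Phi^{-1}(T(x))
\end{equation}
sends the ball $|x|\le r$ into itself. By Brouwer's theorem it has a fixed point, and there $T(x)=\Phi(y)$. A whole neighborhood of $T_*$ is thus attained exactly, for all small $\eta$. Finitely many such neighborhoods cover any compact set of targets. This completes the proof of the theorem.

The proof also applies to several energies at once, provided that no nonzero difference $p-p'$ is shared by two of them. Each $X_q$ with $q\ne0$ then acts at one energy only, and Sec.~\ref{Sec:commutators} applies to each energy in turn. Every nonzero difference is strictly monotonic in $k$ between thresholds. For almost every finite set of energies, the transfer matrices can therefore be prescribed independently at each energy.

\section{Example fields}

\subsection{Mode converter}

We first recall what the paraxial theory permits. There, a Landau mode with $n=0$ leaves any field as $\rho^{|l|}e^{-\beta\rho^2}$ with $\operatorname{Re}\beta>0$ \cite{melkani}. Write $\beta=b(1+\xi)/[2(1-\xi)]$ with $|\xi|<1$. The generating function of the Laguerre polynomials gives the known populations \cite{malkin}
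\begin{equation}
P_n=\binom{n+|l|}{n}(1-|\xi|^2)^{|l|+1}|\xi|^{2n}.
\end{equation}
This negative binomial distribution is a mixture of Poisson distributions. For every $n\geq1$ and every profile $B(z)$ we therefore have
\begin{equation}
P_n\le\frac{n^n\exp(-n)}{n!}\le\exp(-1)<0.37 .
\end{equation}
In the exact theory we may choose $t_l$ to be a permutation, and then $P_n=1$ for any open level we like.

A nearly perfect converter can be written down explicitly. Take $q=k_m-k_{m+1}$ and the profile
\begin{equation}\label{converter}
B(z)=B_0\left[1+\frac{2\eta}{b}\,u(\eta z)\cos qz\right],
\end{equation}
with $u$ real. By Eq.~\eqref{separate}, two wave-number differences that coincide have different slopes in $b$, unless they are mirror images. For almost every $B_0$ the modulation is thus resonant with this transition only. Equation~\eqref{averaged} reduces to a two-level problem with transition probability $\sin^2(\kappa\int u\,ds)$, where $\kappa=\kappa^l_{k_m,k_{m+1}}$. For $\kappa\int u\,ds=\pi/2$ all other outgoing amplitudes are $O(\eta)$, so the exact probability is $1-O(\eta^2)$.

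For low levels and $b\ll k^2$ we have
\begin{equation}
q\approx\frac{2b}{k},\qquad \kappa\approx\frac{\sqrt{(n+1)(n+|l|+1)}}{k}.
\end{equation}
Neighboring transitions differ in $q$ by about $4b^2/k^3$. As an estimate, the modulation resolves them once it is much longer than
\begin{equation}\label{length}
L_*=\frac{\pi k^3}{2b^2}.
\end{equation}
The paraxial approximation makes all these transitions degenerate, which is why it misses the effect. For $1$~eV electrons in $10$~T the period is about $2\,\mu$m and $L_*\approx4$~mm. At $100$~keV in the same field, $L_*$ exceeds $100$~km.

Gratings of this type suffice for any transformation of the low levels. For almost every $B_0$, keep only the differences $k_m-k_{m+1}$ with $m<m_1\le M$. Equation~\eqref{vandermonde} isolates each neighboring transition in each sector. These generate the special unitary group on the levels up to $m_1$, independently for each $l$. The argument of Sec.~\ref{Sec:fixed}, applied to $U(\infty)$ in place of $T$, then gives any unitary matrices on the levels below $m_1$ with error $O(\eta)$. The level $m_1$ absorbs the determinant. By Eq.~\eqref{solution} the backward wave is $O(\eta)$ everywhere, so no part of such a field acts as a mirror.

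\subsection{Lens without spherical aberration}

Take object and image planes at $z_\mp=\mp s_0/\eta$ and let $D(z)={\rm diag}(e^{ik_mz})$. Given any unitary matrices $P_l$, we choose
\begin{equation}
t_l=D(z_+)^{-1}P_l\,D(z_-).
\end{equation}
These targets stay in a compact set as $s_0$ and $\eta$ vary, so finitely many bounded families of envelopes serve for all of them. By Eq.~\eqref{solution}, the map between the flux-normalized amplitudes in the two planes tends to $P_l$ as $s_0\to\infty$ and $\eta\to0$.

The operator $h/k^2$ plays the role of the squared ray angle. A unit-magnification image with spherical aberration coefficient $C_s$ corresponds to
\begin{equation}\label{aberration}
P_l=\exp\left(-\frac{iC_sh^2}{4k^3}\right).
\end{equation}
For example, expanding the propagator $\exp(iL\sqrt{k^2-h})$ of a uniform field gives the positive value $C_s=L/2$. Our theorem realizes Eq.~\eqref{aberration} for every real $C_s$, including negative values. For $C_s=0$ the image is free of all aberrations in the chosen sectors.

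These fields are static, round and free of sources in the bore. They do not contradict Scherzer's theorem, which is a statement about rays. Ray optics treats $m$ as continuous, whereas our fields resolve single levels.

\subsection{Diffraction-limited focus}

Let the incoming beam be the Gaussian mode $n=l=0$. We choose the first column of $t_0$ proportional to $(-1)^m\sqrt{k_m}\,e^{-ik_mz_+}$. Up to an arbitrarily small error in the transverse norm, the wave in the plane $z_+$ is then proportional to
\begin{equation}
e^{-b\rho^2/2}\sum_{m=0}^ML_m(b\rho^2)=e^{-b\rho^2/2}L^1_M(b\rho^2).
\end{equation}
We have $M\approx k^2/4b$, and $L^1_M(x/M)/M\to J_1(2\sqrt x)/\sqrt x$ as $M\to\infty$ \cite{szego}. For a weak background field the normalized profile therefore tends to
\begin{equation}
\frac{2J_1(k\rho)}{k\rho}.
\end{equation}
This is the Airy pattern for numerical aperture one, with its first zero at $0.61$ de Broglie wavelengths. No flux is reflected.

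\section{Correcting a given lens}\label{Sec:corrector}

Suppose now that a round lens $f_0$ of any strength is given, for instance a Glaser field immersed in $B_0$. We assume only that it is regular, and we call its transfer matrix $T^{(0)}$. It may split modes, aberrate them and partly reflect them. We place a modulation $f_1$ of the form \eqref{field}, with transfer matrix $T^{(1)}$, a distance $Z$ upstream:
\begin{equation}\label{combined}
f(\rho,z)=f_0(\rho,z)+f_1(\rho,z+Z).
\end{equation}
The two fields overlap, since a vacuum field cannot vanish on an interval of the axis without vanishing on all of it. Appendix~\ref{Sec:lens} shows that there is nevertheless a sequence $Z\to\infty$ along which the combined field is regular and
\begin{equation}\label{product}
T\to T^{(0)}T^{(1)},
\end{equation}
uniformly over the family $|x|\le r$ of Sec.~\ref{Sec:fixed}.

Given a target $T_*\in G$, we construct that family with $\Phi(0)=(T^{(0)})^{-1}T_*$. We first fix a small $\eta$ and then a large $Z$. The matrix $(T^{(0)})^{-1}T(x)$ lies in $G$, is continuous in $x$ and is uniformly close to $\Phi(x)$. The fixed point of Eq.~\eqref{brouwer} with $y=0$ then gives $T(x)=T_*$.

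Hence \emph{every regular round lens has an arbitrarily weak round corrector that gives the combination any prescribed transfer matrices in $G$, exactly}. In particular the corrector can remove all reflection, mode splitting and aberration in the chosen sectors.

\section{Summary and Outlook}

We have determined the transfer matrices of round magnetic fields for the exact wave equation. For any finite set of angular momenta they fill the whole group allowed by flux conservation and reciprocity. Of the two conservation laws of the paraxial theory, only that of angular momentum constrains the exact dynamics. We also found the wave function in a weakly modulated field, with a uniform error bound, and used it to obtain a mode converter, a lens with either sign of spherical aberration, and an exact corrector.

The result has definite limits. It assumes the same nonzero field at both ends, and it holds at one energy or at finitely many, not over a band. Spin is not included, and its effects need not be small over the length $L_*$. The exact cancellation of reflection uses modulations with $q$ up to about $2k$, which decay within a wavelength of the windings, so that part is a statement of principle. The gratings of Eq.~\eqref{converter} have much longer periods but need slow and very monochromatic beams. We have not shown that Eq.~\eqref{length} is the shortest possible length, and strong modulations may well do better.

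\appendix

\section{Error bound for the averaged equation}\label{Sec:averaging}

Write $s=\eta z$. For $\rho\le2R$ and $\nu$ in the support of $\hat u_q$, the difference $g((q+\eta\nu)\rho)-g(q\rho)$ and its first two derivatives in $\nu$ are $O(\eta)$. Integrating twice by parts in Eq.~\eqref{field} gives Eq.~\eqref{size} and, uniformly in $\rho$,
\begin{equation}\label{Vexpand}
V=2\eta\curlyL\zeta\sum_qg(q\rho)u_q(s)e^{iqz}+O\!\left(\frac{\eta^2}{1+s^2}\right).
\end{equation}
Hence $\sup v=O(\eta)$ and $\int v\,dz=O(1)$.

Since $K_oV$ is a Volterra operator, its Neumann series converges and
\begin{equation}
\|(1-K_oV)^{-1}\|\le\exp\left(\frac1{k_M}\int v\,dz\right)\le C .
\end{equation}
By Eq.~\eqref{bounds}, $\|K_cV\|=O(\eta)$. For small $\eta$ the operator $1-KV$ therefore has an inverse bounded independently of $\eta$. Take $|c(-\infty)|=1$. Then $\psi$ and $c$ are uniformly bounded, and the closed part $K_cV\psi$ of the wave is $O(\eta)$.

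Inserting Eq.~\eqref{Vexpand} in Eq.~\eqref{amplitudes} now gives
\begin{equation}
\frac{dc}{dz}=\eta\big[\bar A(s)+\partial_zW(s,z)\big]c+O\!\left(\frac{\eta^2}{1+s^2}\right),
\end{equation}
where $\bar A=\sum_qu_qX_q$ and $\partial_z$ is taken at fixed $s$. The entries of $W$ are finite sums of constants times $u_q(s)e^{i\omega z}/(i\omega)$, with $\omega=q-p+p'\ne0$. Both $W$ and $\partial_sW$ are bounded by $C/(1+s^2)$.

The vector $\tilde c=c-\eta W(\eta z,z)c$ therefore satisfies
\begin{equation}
\frac{d\tilde c}{dz}=\eta\bar A(\eta z)\,\tilde c+O\!\left(\frac{\eta^2}{1+s^2}\right).
\end{equation}
The integral of the last term over all $z$ is $O(\eta)$, and $\int\eta\|\bar A\|dz$ does not depend on $\eta$. Gronwall's inequality gives $\tilde c(z)=U(\eta z)c(-\infty)+O(\eta)$. Since $c-\tilde c=O(\eta)$, Eqs.~\eqref{solution} and \eqref{TU} follow. All constants are uniform over bounded finite-dimensional families of envelopes.

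\section{The coupling coefficients}\label{Sec:couplings}

Let $N=b\rho^2$. With the signs chosen in Eq.~\eqref{landau}, the Laguerre recurrence shows that $N$ and $\curlyL=l+N$ are symmetric tridiagonal matrices on the levels $m\ge\max(l,0)$. Their entries are
\begin{align}
&N_{mm}=2m-l+1,\qquad \curlyL_{mm}=2m+1,\\
&N_{m,m+1}=\curlyL_{m,m+1}=\sqrt{(m+1)(m-l+1)},
\end{align}
and all of these are positive. Let $|p|=k_m$, $|p'|=k_{m'}$ and $q=p-p'\ne0$. For $R=\infty$, Eq.~\eqref{g} gives
\begin{equation}
\sqrt{|pp'|}\,\kappa^l_{pp'}=\sum_{j=0}^\infty\frac{(q^2/4b)^j}{j!\,(j+1)!}\,(\curlyL N^j)_{mm'},
\end{equation}
where the termwise integration is justified by dominated convergence.

Each $(\curlyL N^j)_{mm'}$ is a sum of positive weights over paths of $j+1$ steps from $m$ to $m'$, in which a step changes the level by at most one. Such paths exist whenever $j\ge|m-m'|$, so $\kappa^l_{pp'}>0$. Now lower $l$ while keeping $m$ and $m'$ fixed. No path is lost, no entry of $\curlyL$ decreases, and every nonzero entry of $N$ increases strictly. For $j\geq1$ every path contains an entry of $N$. Hence $\kappa^l_{pp'}$ increases strictly, as claimed.

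\section{Regular lenses and their composition}\label{Sec:lens}

We first show that regularity is generic. Restrict $V$ to $|z|\le L$ and $K$ to finitely many levels. By the bounds behind Eq.~\eqref{bounds}, this changes $KV$ by an arbitrarily small amount in norm. The truncated operator maps the unit ball to functions that are equicontinuous on $[-L,L]$ and are bounded combinations of finitely many exponentials outside. It is compact by the Arzel\`a-Ascoli theorem, and so $KV$ is compact.

Now replace $f_0$ by $\lambda f_0$. The operator $KV$ is polynomial in $\lambda$ and vanishes at $\lambda=0$. The analytic Fredholm theorem states that if a family of compact operators on a Banach space is analytic on a connected domain, and one minus the operator is invertible at one point, then it is invertible outside a discrete set \cite{steinberg}. Every lens profile is therefore regular at all but a discrete set of strengths.

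For the field \eqref{combined} we write $V=V_0+V_1+V_\times$. Here $V_0$ and $V_1$ belong to the two fields separately and $V_\times=2\rho^2f_0(\rho,z)f_1(\rho,z+Z)$. We call a function \emph{negligible} if the supremum and the integral of its norm both tend to zero as $Z\to\infty$. The term $V_\times$ is negligible. So is $V_1KV_0\psi$, uniformly for bounded $\psi$, because $KV_0\psi$ tends to zero uniformly as $z\to-\infty$. It follows that, in operator norm,
\begin{equation}
1-KV=(1-KV_1)(1-KV_0)+o(1).
\end{equation}
The norm of $(1-KV_1)^{-1}$ does not depend on $Z$, by translation invariance. The combined field is thus regular for large $Z$, with a uniformly bounded inverse.

Let $\psi_1$ solve Eq.~\eqref{integral} for the corrector alone, and let $\psi_{\rm mid}$ be the free wave that it approaches downstream. Let $\psi_0$ solve the equation for the lens alone with input $\psi_{\rm mid}$. Then
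\begin{equation}
\tilde\psi=\psi_1+\psi_0-\psi_{\rm mid}=\psi_{\rm in}+K(V_1\psi_1+V_0\psi_0).
\end{equation}
The difference between $V\tilde\psi$ and $V_1\psi_1+V_0\psi_0$ is
\begin{equation}
V_1(\psi_0-\psi_{\rm mid})+V_0(\psi_1-\psi_{\rm mid})+V_\times\tilde\psi ,
\end{equation}
and each term is negligible. Hence the exact solution satisfies $\psi-\tilde\psi\to0$, and $V\psi-V_1\psi_1-V_0\psi_0$ is negligible. Integrating Eq.~\eqref{amplitudes} gives
\begin{equation}
T=T^{(0)}\Delta\,T^{(1)}\Delta^{-1}+o(1),\qquad\Delta={\rm diag}(e^{ipZ}).
\end{equation}
There are finitely many $p$, so by Dirichlet's approximation theorem there is a sequence $Z\to\infty$ along which $\Delta\to1$. This proves Eq.~\eqref{product}. At fixed $\eta$ every estimate is uniform for $|x|\le r$.

\end{document}
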